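\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dhel}{d_{\rm H}}
\newcommand{\dchi}{d_{\chi^2}}
\newcommand{\dkl}{d_{\rm KL}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title{The Optimal Sample Complexity of Independence Testing\\ for Bayesian Networks of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

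\begin{document}
\maketitle

\begin{abstract}
A distribution on $\{0,1\}^n$ is promised to be a Bayesian network of in-degree at most $d$ on an unknown graph. How many samples are needed to tell whether it is a product distribution or is $\eps$-far from all of them? Bhattacharyya, Canonne and Yang proved the upper bound $O(d^2 2^{d/2}n\log n/\eps^2)$ and, for $d\le c\log n$, the lower bound $\Omega(2^{d/2}n/\eps^2)$. We determine the answer up to absolute constants for all $1\le d<n$ and $\eps\le 1/40$. It is $\Theta(n/\eps^2)$ for $d=1$, and
\[
\Theta\Big(\frac{1}{\eps^2}\min\big\{2^{n/2},\ (n-d)\big(\sqrt{2^dL}+L\big)\big\}\Big),\qquad L=\log\binom nd,
\]
for $d\ge2$. The result holds in both total variation and Hellinger distance.
\end{abstract}

\section{Introduction}

One of the first questions to ask about high-dimensional data is whether its features interact at all. In the language of property testing, an algorithm sees i.i.d.\ samples from a distribution $P$ on $\{0,1\}^n$. With probability at least $2/3$, it must accept if $P$ is a product distribution and reject if $P$ is at distance at least $\eps$ from each product distribution. Without further assumptions this costs $\Theta(2^{n/2}/\eps^2)$ samples \cite{Pan08,ADK15,DK16}.

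The cost drops sharply when the interactions are known to be sparse. A \emph{degree-$d$ Bayes net} generates its coordinates one after another, each depending on at most $d$ earlier ones. Bhattacharyya, Canonne and Yang \cite{BCY22} studied independence testing under the promise that $P$ has this form, with the graph hidden from the tester. They showed that $O(d^22^{d/2}n\log n/\eps^2)$ samples suffice. They also showed that $\Omega(2^{d/2}n/\eps^2)$ are needed when $d\le c\log n$ for a small constant $c$, and $\Omega(2^{d/2}\sqrt n/\eps^2)$ when $d\le n/2$. This leaves a gap of $d^2\log n$ at small degrees and a gap polynomial in $n$ at larger ones.

We close the gap at every degree. Throughout the paper, $k=n-d$, $L=\log\binom nd$, and
\[
\Phi(n,d)=\begin{cases} n & \text{if } d=1,\\[2pt] \min\big\{2^{n/2},\ k\big(\sqrt{2^dL}+L\big)\big\} & \text{if } d\ge2.\end{cases}
\]

\begin{theorem}[Main Theorem]\label{thm:main}
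Let $1\le d<n$ and $0<\eps\le1/40$. Testing whether a degree-$d$ Bayes net on $\{0,1\}^n$ with unknown graph is a product distribution, or is $\eps$-far from every product distribution, has sample complexity $\Theta(\Phi(n,d)/\eps^2)$. This holds for total variation distance and for Hellinger distance, with absolute implied constants.
\end{theorem}

The formula has five regimes; in the last four, $d\ge 2$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Range & Order of $\Phi(n,d)$\\ \hline
$d=1$ & $n$\\
$d\le n/2$ and $2^d\le d\log n$ & $nd\log n$\\
$d\le n/2$ and $2^d\ge d\log n$ & $2^{d/2}\,n\sqrt{d\log(n/d)}$\\
$d\ge n/2$ and $2^k\ge k^3\log n$ & $2^{d/2}\,k^{3/2}\sqrt{\log(n/k)}$\\
$d\ge n/2$ and $2^k\le k^3\log n$ & $2^{n/2}$\\ \hline
\end{tabular}
\end{center}
Thus the factor $\log n$ in the upper bound of \cite{BCY22} can be removed for $d=1$, but it is necessary for every constant $d\ge2$. For growing $d$, both their upper bound and their lower bound can be improved.

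Our lower bound already applies to distinguishing $P$ from the uniform distribution. It therefore carries over to identity and closeness testing of Bayes nets. For $d\geq 2$ it is tight for identity testing when the two distributions share an unknown graph (Corollary~\ref{cor:id}).

\subsection{Related Work}
Independence testing of unstructured distributions was studied in \cite{BFF01}, with optimal bounds in \cite{ADK15,DK16}. We use the learn-then-test scheme of Acharya, Daskalakis and Kamath \cite{ADK15}. Daskalakis, Kamath and Wright \cite{DKW18} extended its testing step to Hellinger distance at constant error probability. Diakonikolas, Gouleakis, Peebles and Price \cite{DGPP18} found the optimal dependence on the error probability for identity testing in total variation. Lemma~\ref{lem:hp} combines these two guarantees.

The testing of Bayes nets began with Canonne, Diakonikolas, Kane and Stewart \cite{CDKS20} and Daskalakis and Pan \cite{DP17}. The bound $\Omega(n/\eps^2)$ for uniformity testing of trees is due to \cite{CDKS20} and, in the language of Ising models, to Daskalakis, Dikkala and Kamath \cite{DDK19}. The latter paper also tests independence of forest Ising models without external fields, optimally up to logarithmic factors. Since \cite{BCY22}, there has been work on testing the degree itself \cite{ABCY23}, and on identity and closeness testing without a common graph \cite{CY24,CPSY26}. The recent paper \cite{CPSY26} still quotes the lower bound of \cite{BCY22}, with its restriction on $d$. We know of no earlier improvement to either bound of \cite{BCY22} for independence testing.

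\subsection{Our techniques}
\noindent\textit{Upper bound.} For general $d$ we keep the plan of \cite{BCY22}: localize the Hellinger distance using \cite{DP17}, then examine every set of $d+1$ coordinates. We save in three places. The marginals are learned once and shared by all the local tests. The first $d+1$ nodes are treated as one block, so the distance is divided among $n-d$ sets rather than $n$. Most importantly, the local test reaches error $e^{-u}$ on a domain of size $K$ at a cost proportional to $\sqrt{Ku}+u$, whereas repetition costs $u\sqrt K$.

For $d=1$ we cannot afford a union bound over pairs. We add up evidence from all pairs, as Gheissari, Lubetzky and Peres \cite{GLP18} did for high-temperature Ising models. The obstacle is that a tree may have very biased nodes and very strong edges, which make such a sum heavy-tailed. We handle it with two classical devices from statistical mechanics. By the duplicate-variable trick \cite{Gin70}, the difference of two samples, conditioned on its support, is an Ising model with no external field. In the random-cluster representation \cite{FK72,ES88}, our statistic then becomes a polynomial of degree four in independent signs. Hypercontractivity shows that it is large with constant probability, however large its variance is.\medskip

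\noindent\textit{Lower bound.} The instances of \cite{BCY22} combine a random matching with one set of pointer nodes shared by all children. Their analysis has to control the cycles formed by two matchings. We keep their random tables of biases, which follow \cite{Pan08,CDKS20}, but let every child choose its own parents independently. The uncertainty about the parents produces the term $L$. Independence lets us apply the chain rule for relative entropy and analyze a single child. This is tight unless $n-d$ is very small. In that range we also hide which nodes are the children, and use a second-moment computation.

\section{Preliminaries}
Logarithms are natural unless a base is shown. All implied constants are absolute. We write $U$ for the uniform distribution on the cube, $P_T$ for the marginal of $P$ on $T\subseteq[n]$, and $P^{\otimes m}$ for the law of $m$ independent samples.\smallskip

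\noindent\textbf{Bayesian networks.} A distribution is \emph{Markov with respect to} a directed acyclic graph (DAG) with parent sets $\Pi_i$ if $P(x)=\prod_iP(x_i\mid x_{\Pi_i})$. It is a degree-$d$ Bayes net if this holds for some DAG with all $|\Pi_i|\le d$. Product distributions are Markov with respect to every DAG, and every distribution is a degree-$(n-1)$ Bayes net.\smallskip

\noindent\textbf{Distances between distributions.} We use $\dtv(P,Q)=\frac12\|P-Q\|_1$, $\dhel^2(P,Q)=\frac12\|\sqrt P-\sqrt Q\|_2^2$, the relative entropy $\dkl$, and $\dchi(P,Q)=\sum_x(P(x)-Q(x))^2/Q(x)$, where $0/0=0$. They satisfy
\begin{equation}\label{eq:dist}
\dtv\le\sqrt2\,\dhel,\qquad 2\dtv^2\le\dkl\le\dchi .
\end{equation}
By the first inequality, it suffices to prove upper bounds in Hellinger distance and lower bounds in total variation.\smallskip

\noindent\textbf{Tools from previous work.}
\begin{lemma}[{\cite[Theorem 2.1]{DP17}}]\label{lem:dp}
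Let $S_1,\dots,S_J$ partition $[n]$, and let $\Pi_j\subseteq S_1\cup\dots\cup S_{j-1}$. Suppose that $P(x)=\prod_jP(x_{S_j}\mid x_{\Pi_j})$ and that $Q$ factorizes in the same way. Then
$\dhel^2(P,Q)\le\sum_j\dhel^2(P_{S_j\cup\Pi_j},Q_{S_j\cup\Pi_j})$.
\end{lemma}

\begin{lemma}[{see \cite[Chapter 9]{OD14}}]\label{lem:bonami}
If $Z$ is a polynomial of degree at most $4$ in independent uniform signs, then $\Pr[\,|Z|\ge|\E Z|/\sqrt2\,]\ge9^{-4}/4$.
\end{lemma}
This is the Paley--Zygmund inequality for $Z^2$, combined with Bonami's inequality $\E Z^4\le9^4(\E Z^2)^2$ and with $\E Z^2\geq(\E Z)^2$. We also need two standard Poisson estimates, derived in Appendix~\ref{app}.

\begin{fact}\label{fact:poi}
Let $N\sim\Poi(\lambda)$ and $\mu\ge0$.
\begin{enumerate}
\item[(a)] $(N-\mu)^2-N$ has mean $(\lambda-\mu)^2$ and variance $2\lambda^2+4\lambda(\lambda-\mu)^2$. It is always at least $-2\mu$.
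\item[(b)] $G_0=(\sqrt N-\sqrt\lambda)^2$ satisfies $\Pr[G_0\ge u]\le2e^{-u}$ for $u\ge0$. Hence $\E G_0^j\le2\,j!$ for $j\ge1$.
\end{enumerate}
\end{fact}

\section{Upper Bounds for Independence Testing}
The upper bound in Theorem~\ref{thm:main} consists of the following two statements. Both concern Hellinger distance and hold for all $\eps\in(0,1]$.

\begin{theorem}\label{thm:ub}
Let $1\le d<n$ and $u=\log\big(20\binom n{d+1}\big)$. Algorithm~\ref{alg:scan} tests independence of degree-$d$ Bayes nets with $O\big(k(\sqrt{2^du}+u)/\eps^2\big)$ samples.
\end{theorem}

\begin{theorem}\label{thm:tree}
Algorithm~\ref{alg:tree} tests independence of degree-$1$ Bayes nets with $O(n/\eps^2)$ samples, in polynomial time.
\end{theorem}

Since $\binom n{d+1}\le n\binom nd$ and $L\ge\log n$, we have $u=O(L)$. Theorem~\ref{thm:ub} can also be applied with $n-1$ in place of $d$, which gives $O(2^{n/2}/\eps^2)$ samples. So the two theorems together give $O(\Phi(n,d)/\eps^2)$.

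\subsection{Arbitrary Degree (Theorem~\ref{thm:ub})}

\begin{algo}\label{alg:scan}
Set $\alpha=\eps^2/k$ and $m=C(\sqrt{2^{d+1}u}+u)/\alpha$, for a large constant $C$.
\begin{enumerate}
\item From $\Poi(m)$ samples, compute the product distribution $Q$ of Lemma~\ref{lem:learn}.
\item Draw $\Poi(m)$ fresh samples. For each $T\subseteq[n]$ of size $d+1$, restrict them to $T$ and run the test of Lemma~\ref{lem:hp} with reference $Q_T$ and parameters $\alpha,u$.
\item Accept if and only if all these tests accept.
\end{enumerate}
\end{algo}

The main ingredient is the local test.

\begin{lemma}\label{lem:hp}
Let $q$ be a known distribution on a set of size $K$. Let $\alpha\in(0,1]$, $u\ge1$ and $m\ge720\max\{144u,\sqrt{Ku}\}/\alpha$. There is a test which, given $\Poi(m)$ samples from $p$, accepts if $\dchi(p,q)\le\alpha/200$ and rejects if $\dhel^2(p,q)\ge\alpha$, in each case with probability at least $1-e^{-u}$.
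\end{lemma}
\begin{proof}
Let $t=\min\{1/144,\sqrt{u/K}\}$, so that $Kt^2\le u$ and $tm\alpha\ge720u$. For $\mu\ge0$ and an integer $N\ge0$, define
\begin{equation}\label{eq:Lambda}
\Lambda_\mu(N)=t\,\frac{(N-\mu)^2-N}{\mu+144t}+\cosh\big(t(\sqrt N-\sqrt\mu)^2\big).
\end{equation}
The first term is a regularized form of the statistic of \cite{ADK15}, and detects many small discrepancies. The second detects a few large ones. Lemma~\ref{lem:cell} below shows that $\Lambda_\mu>0$ and that, for $N\sim\Poi(\lambda)$,
\begin{equation}\label{eq:cell}
\E\Lambda_\mu(N)\le\exp\Big(17t^2+5t\frac{(\lambda-\mu)^2}{\mu}\Big),\qquad
\E\frac1{\Lambda_\mu(N)}\le\exp\Big(16t^2-\frac t{20}(\sqrt\lambda-\sqrt\mu)^2\Big).
\end{equation}
The counts $N_x\sim\Poi(mp(x))$ are independent. Put $\Lambda=\prod_x\Lambda_{mq(x)}(N_x)$, and reject if $\Lambda\ge e^{tm\alpha/20}$.

If $\dchi(p,q)\le\alpha/200$, Markov's inequality for $\Lambda$ bounds the probability of rejecting by
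\[
\exp(17Kt^2+tm\alpha/40-tm\alpha/20)\le e^{-u}.
\]
If $\dhel^2(p,q)\ge\alpha$, Markov's inequality for $1/\Lambda$ bounds the probability of accepting by
\[
\exp(16Kt^2-tm\alpha/10+tm\alpha/20)\le e^{-u}.\qedhere
\]
\end{proof}

The marginals are estimated with logarithmic smoothing, an idea from \cite{ABCY23}. Appendix~\ref{app} proves the form we need.

\begin{lemma}\label{lem:learn}
Let $\tau=\log(80n)$ and $m\ge16\tau$. From $\Poi(m)$ samples of any $P$ on $\{0,1\}^n$, one can compute a product distribution $Q$ such that, with probability at least $19/20$, $\dchi(P_i,Q_i)\le96\tau/m$ for all $i\in[n]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
First, $(d+1)\tau=O(\sqrt{2^du}+u)$. Indeed, if $d+1\le\sqrt n$ then $u\ge\frac12(d+1)\log n$. Otherwise $(d+1)\log n\le2(d+1)\log(d+1)=O(2^{d/2})$. So for large $C$ both lemmas apply, and $96(d+1)\tau/m\le\alpha/400$.
\begin{itemize}
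\item\textit{Completeness.} Let $P$ be a product. With probability at least $19/20$, every $T$ of size $d+1$ satisfies
\[
\dchi(P_T,Q_T)=\prod_{i\in T}\big(1+\dchi(P_i,Q_i)\big)-1\le e^{\alpha/400}-1\le\alpha/200 .
\]
In that case some test rejects with probability at most $\binom n{d+1}e^{-u}=1/20$.
\item\textit{Soundness.} Let $P$ be $\eps$-far from all products. Whatever $Q$ is produced, $\dhel^2(P,Q)\ge\eps^2$. Order the nodes topologically. Apply Lemma~\ref{lem:dp} with the first $d+1$ nodes as one block and the others as singletons. This gives $k$ terms, each involving at most $d+1$ coordinates. Enlarging a set cannot decrease the distance between the marginals on it, so some $T$ of size $d+1$ has $\dhel^2(P_T,Q_T)\ge\alpha$. Its test rejects with probability at least $19/20$.
\end{itemize}
Finally, stop if more than $20m$ samples are requested. By Markov's inequality this adds at most $1/10$ to the error probability, which stays below $1/3$.
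\end{proof}

\subsection{Degree One (Theorem~\ref{thm:tree})}

\begin{algo}\label{alg:tree}
Set $C_0=648$ and $m=\lceil6C_0n/\eps^2\rceil$. Run $C_0^2/4=16\cdot9^4$ independent rounds, and accept if none of them rejects. One round is as follows.
\begin{enumerate}
\item Draw $X^1,\dots,X^{2m}$. For $s\in[m]$, let $D^s=X^{2s-1}-X^{2s}\in\{-1,0,1\}^n$, and let $S_s$ be its support.
\item With $N_{ij}=|\{s: i,j\in S_s\}|$, compute
\[
Z=\sum_{i<j:\ N_{ij}>0}\ \frac1{N_{ij}}\sum_{s\ne s'}D^s_iD^s_jD^{s'}_iD^{s'}_j .
\]
\item Reject if $|Z|\ge C_0n$.
\end{enumerate}
\end{algo}
Dividing by an observed count follows the closeness tester of \cite{CDVV14}.

Let $P$ be a degree-$1$ Bayes net, and let $F$ be the edge set of its underlying forest. Let $D=X-X'$ for independent samples $X,X'$, and let $S$ be the support of $D$. For $e=\{i,j\}\in F$ define
\[
q_e=\Pr[e\subseteq S],\qquad\theta_e=\E[D_iD_j\mid e\subseteq S],
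\]
with $\theta_e=0$ if $q_e=0$.

\begin{lemma}\label{lem:dup}
\begin{enumerate}
\item[(a)] Given $S$, the law of $D_S\in\{\pm1\}^S$ is proportional to $\prod_{e=\{i,j\}\in F,\ e\subseteq S}(1+\theta_eD_iD_j)$.
\item[(b)] $\dhel^2(P,P_1\otimes\dots\otimes P_n)\le\sum_{e\in F}\theta_e^2q_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge $e$ with parent $i$ and child $j$, write $p_{xy}=\Pr[X_i=x,X_j=y]$ and $\kappa=p_{00}p_{11}-p_{01}p_{10}$. Then
\begin{equation}\label{eq:theta}
q_e=2(p_{00}p_{11}+p_{01}p_{10}),\qquad\theta_eq_e=2\kappa .
\end{equation}

(a) Condition also on the common values of $X$ and $X'$ outside $S$. Then $D_S$ determines $(X,X')$, and its probability is proportional to $P(X)P(X')$. An edge $e$ contributes the factor $P(X_j\mid X_i)P(X'_j\mid X'_i)$. If only one endpoint is in $S$, changing its sign merely exchanges these two terms. So the factor does not depend on $D_S$ unless $e\subseteq S$. Likewise, the factors of the roots do not depend on $D_S$.

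If $e\subseteq S$, the factor is $p_{00}p_{11}/(P_i(0)P_i(1))$ when $D_iD_j=1$, and $p_{01}p_{10}/(P_i(0)P_i(1))$ when $D_iD_j=-1$. By \eqref{eq:theta}, it is proportional to $1+\theta_eD_iD_j$.

(b) Apply Lemma~\ref{lem:dp} with singleton blocks. The roots contribute zero, so it suffices to bound the term of an edge $e$ by $\theta_e^2q_e$. Put $p'_{xy}=P_i(x)P_j(y)$. Then $|p_{xy}-p'_{xy}|=|\kappa|$ in all four cells. If $q_e=0$, then $\kappa=0$ and the term vanishes. Otherwise, note that $p_{xy}\ge p_{xy}p_{1-x,1-y}$ and $p'_{xy}\ge p_{x,1-y}p_{1-x,y}$, so $p_{xy}+p'_{xy}\ge q_e/2$. Hence
\[
\dhel^2(p,p')\le\frac12\sum_{x,y}\frac{\kappa^2}{p_{xy}+p'_{xy}}\le\frac{4\kappa^2}{q_e}=\theta_e^2q_e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
\textit{Completeness.} Let $P$ be a product. Given the supports, all nonzero $D^s_i$ are independent uniform signs. Distinct choices of $\{i,j\}$ and $\{s,s'\}$ give orthogonal monomials, so
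\[
\E[Z^2\mid S_1,\dots,S_m]=\sum_{i<j:\ N_{ij}>0}\frac{4\binom{N_{ij}}2}{N_{ij}^2}\le n^2 .
\]
A round therefore rejects with probability at most $C_0^{-2}$, and the algorithm with probability at most $1/4$.

\textit{Soundness.} Let $P$ be $\eps$-far from all products. By Lemma~\ref{lem:dup}(b), $\rho:=\sum_e\theta_e^2q_e\ge\eps^2$. Multiplying coordinate $i$ of every $D^s$ by a fixed sign $\sigma_i$ leaves $Z$ unchanged, and replaces $\theta_{\{i,j\}}$ by $\sigma_i\sigma_j\theta_{\{i,j\}}$. As $F$ is a forest, we may therefore assume that all $\theta_e\ge0$.

Given $S_s$, we can now generate $D^s$ as follows. Declare each $e\in F$ with $e\subseteq S_s$ \emph{open} with probability $\theta_e$, independently. The open edges split $S_s$ into connected \emph{clusters}. Give each cluster an independent uniform sign. This is the law in Lemma~\ref{lem:dup}(a): under both laws the edge products $D_iD_j$ are independent with means $\theta_e$, and each component of the forest induced on $S_s$ has an independent uniform overall sign.

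Condition on the supports and the open edges for all $s$. Then $Z$ is a polynomial of degree at most $4$ in the cluster signs. Let $M_{ij}$ count the $s$ for which $i$ and $j$ lie in one cluster. The conditional mean of $Z$ is
\[
Y=\sum_{i<j:\ N_{ij}>0}\frac{M_{ij}(M_{ij}-1)}{N_{ij}} .
\]
Every term is nonnegative, so we may keep only the edges of $F$. For such an edge,
\[
M_e(M_e-1)/N_e\ge M_e^2/N_e-1\ge2\theta_eM_e-\theta_e^2N_e-1 .
\]
It follows that
\[
Y\ge\sum_{s=1}^m\Gamma_s-n,\qquad\text{where }\ \Gamma_s=\sum_{e\in F,\ e\subseteq S_s}\big(2\theta_e\one[e\text{ is open for }s]-\theta_e^2\big).
\]
The $\Gamma_s$ are i.i.d.\ with mean $\rho$. By Cauchy--Schwarz, $\E\Gamma_s^2\le n\sum_eq_e(4\theta_e^3-3\theta_e^4)\le4n\rho$. Since $m\rho\ge6C_0n$, Chebyshev's inequality gives
\[
\Pr\Big[\sum_s\Gamma_s<m\rho/2\Big]\le\frac{16n}{m\rho}\le\frac12 .
\]
So $Y\ge2C_0n$ with probability at least $1/2$. By Lemma~\ref{lem:bonami}, a round rejects with probability at least $9^{-4}/8$. The probability that no round rejects is at most $\exp(-2)<1/3$.
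\end{proof}

\section{The \texorpdfstring{$\Omega(\Phi(n,d)/\eps^2)$}{Matching} Lower Bound}

The next theorem completes the proof of Theorem~\ref{thm:main}. The Hellinger case follows from \eqref{eq:dist}, because $\sqrt2/40<1/24$.

\begin{theorem}\label{thm:lb}
Let $1\le d<n$ and $0<\eps\le1/24$. Distinguishing $U$ from degree-$d$ Bayes nets that are $\eps$-far in total variation from every product distribution requires $\Omega(\Phi(n,d)/\eps^2)$ samples.
\end{theorem}

\paragraph{Notation.} In this section the cube is $\{\pm1\}^n$, and $\langle f,f'\rangle=\E_x[f(x)f'(x)]$ for uniform $x$. We put $\gamma=8\eps\le1/3$. A \emph{random transversal} of $\ell$ disjoint blocks of size $w$ picks one element of each block, uniformly and independently. For two independent random transversals $\Sigma,\Sigma'$, we have $|\Sigma\cap\Sigma'|\sim\Bin(\ell,1/w)$.

\begin{definition}[Biased children]\label{def:hard}
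Let $V\subset[n]$ be a set of $r\ge1$ \emph{children}, and let $\delta=\gamma/\sqrt r$. For $v\in V$, let $f_v$ be a $\pm1$-valued function of at most $d$ coordinates outside $V$. We require a set $A\subseteq[n]\setminus V$ such that negating all coordinates in $A$ negates every $f_v$. Define the degree-$d$ Bayes net
\[
P_f(x)=2^{-n}\prod_{v\in V}\big(1+\delta\,x_vf_v(x)\big).
\]
\end{definition}

Call a number $m_*$ \emph{insufficient} if there is a random choice of $P_f$ with $\dtv(\E P_f^{\otimes m},U^{\otimes m})<1/3$ for every integer $m\le m_*$. Then no algorithm with at most $m_*$ samples can both accept $U$ and reject every $P_f$ with probability $2/3$. So Theorem~\ref{thm:lb} follows from two lemmas.

\begin{lemma}[Indistinguishability]\label{lem:indist}
Some $m_*=\Omega(\Phi(n,d)/\gamma^2)$ is insufficient.
\end{lemma}

\begin{lemma}[Distance from product]\label{lem:far}
Every $P_f$ is at total variation distance at least $\gamma/8=\eps$ from every product distribution.
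\end{lemma}

\subsection{Hiding the Parents (Lemma~\ref{lem:indist}, first case)}
We begin by reducing the problem to a statement about one random function.

\begin{claim}\label{claim:one}
Partition $[n]$ into $V,A,B$ with $|V|=|A|=r$. Let $g\colon\{\pm1\}^B\to\{\pm1\}$ be a random function that always depends on at most $d-1$ coordinates, and let $g'$ be an independent copy. If $t>0$ and $\E e^{t\langle g,g'\rangle}\le6$, then $tr/(10\gamma^2)$ is insufficient.
\end{claim}
\begin{proof}
Independently for each $v\in V$, choose a uniform $a_v\in A$ and a copy $g_v$ of $g$. Set $f_v(x)=x_{a_v}g_v(x_B)$. This meets Definition~\ref{def:hard}.

View $m$ samples as the rows of a matrix, and let $y^1,\dots,y^m$ be their restrictions to $A\cup B$. These are uniform under both $\E P_f^{\otimes m}$ and $U^{\otimes m}$. Given them, the $r$ remaining columns are i.i.d.\ under the mixture. Relative to the uniform law on $\{\pm1\}^m$, each has density $z\mapsto\E_{f_v}\prod_s(1+\delta z_sf_v(y^s))$. The second moment of this density is $\E_{f_v,f'_v}\prod_s(1+\delta^2f_v(y^s)f'_v(y^s))$, where $f'_v$ is an independent copy. The chain rule and $\dkl\le\dchi$ now give
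\[
\dkl(\E P_f^{\otimes m},U^{\otimes m})\le r\Big(\E\big(1+\delta^2\langle f_v,f'_v\rangle\big)^m-1\Big)=\E\big(1+\delta^2\langle g,g'\rangle\big)^m-1 .
\]
The equality holds because $\langle f_v,f'_v\rangle=\one[a_v=a'_v]\langle g_v,g'_v\rangle$ and $\Pr[a_v=a'_v]=1/r$. If $m\le tr/(10\gamma^2)$, then $m\delta^2\le t/10$. By $1+x\le e^x$ and Jensen's inequality, the right side is at most $6^{1/10}-1<2/9$. Now apply \eqref{eq:dist}.
\end{proof}

The choice $g\equiv1$, $t=1$ is always allowed. With $r=\lfloor n/2\rfloor$, it proves Lemma~\ref{lem:indist} for $d=1$, and also whenever $n$ is bounded. From now on, $d\ge2$ and $n$ exceeds a large absolute constant.

\begin{proof}[Proof of Lemma~\ref{lem:indist} when $k>\frac1{10}\log_2n$]
Take $r=\lfloor k/4\rfloor\ge k/8$, so that $b:=|B|=n-2r\ge n/2$. By Claim~\ref{claim:one}, it suffices to find $g$ and $t=\Omega(\sqrt{2^dL}+L)$ with $\E e^{t\langle g,g'\rangle}\le6$. Put
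\[
\ell=\min\{d-1,\ b-(d-1)\},\qquad w=\lfloor b/\ell\rfloor\ge2 .
\]
Since $b-(d-1)=k+1-2r\in[k/2,k]$, we have $\ell\le\min\{d,k\}\le2\ell$. Also $n/\ell\le4w$. Therefore
\begin{equation}\label{eq:L}
L\le2\ell\log(en/\ell)\le2\ell\log(4ew)\le10\,\ell\log w .
\end{equation}
Fix $\ell$ disjoint blocks of size $w$ in $B$, and let $\Sigma$ be a random transversal. Let $\Pi=\Sigma$ if $\ell=d-1$, and $\Pi=B\setminus\Sigma$ otherwise. In both cases $|\Pi|=d-1$, and two independent copies satisfy $h:=|\Pi\setminus\Pi'|=\ell-|\Sigma\cap\Sigma'|$.

\emph{Suppose $\ell\log w\le2^\ell$.} Let $g$ be a uniformly random $\pm1$-valued function of $x_\Pi$. Put $a=\frac1{16}\ell\log w$ and $t=\sqrt{a2^{d-1}}$. Lemmas~\ref{lem:tables} and~\ref{lem:overlap}(b) give
\[
\E e^{t\langle g,g'\rangle}\le\E\exp(a2^{-h})\le6 .
\]
By \eqref{eq:L}, $t=\Omega(\sqrt{2^dL})$ and $L=O(2^d)$. Thus $t=\Omega(\sqrt{2^dL}+L)$.

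\emph{Suppose $\ell\log w>2^\ell$.} Then $2^\ell/\ell<\log n$. For large $n$ this forces $\ell<\frac1{20}\log_2n<k/2$, so $\ell=d-1$. Let $g(x)=\prod_{i\in\Pi}x_i$ and $t=\ell\log w$. Distinct parities are orthogonal, so $\E e^{t\langle g,g'\rangle}\le1+w^{-\ell}e^t=2$. Finally, $t\ge\max\{L/10,2^{d-1}\}=\Omega(\sqrt{2^dL}+L)$.
\end{proof}

\subsection{Hiding the Children (Lemma~\ref{lem:indist}, second case)}
When $k$ is very small, the target is $2^{n/2}/\gamma^2$. A fixed set of $r$ children would lose a factor exponential in $r$ against this target, so we randomize that set too.

\begin{proof}[Proof of Lemma~\ref{lem:indist} when $k\le\frac1{10}\log_2n$]
\textit{The construction.} Let $r=\lceil k/2\rceil$, $\ell=\lfloor k/2\rfloor$ and $w=\lfloor n^{1/3}\rfloor$. Fix $w$ disjoint \emph{regions} in $[n]\setminus\{1\}$. A region consists of $r$ marked nodes and, for each marked node, $\ell$ blocks of size $w$, all disjoint. This uses at most $k^2w^2\le n-1$ coordinates.

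Choose a uniform region, and let $V$ be its set of marked nodes. Independently for each $v\in V$, let $\Sigma_v$ be a random transversal of the blocks of $v$, and put
\[
\Pi_v=[n]\setminus(\{1\}\cup V\cup\Sigma_v),\qquad f_v(x)=x_1\,g_v(x_{\Pi_v}).
\]
Here $g_v$ is a uniformly random table of signs. As $|\Pi_v|=d-1$, this meets Definition~\ref{def:hard} with $A=\{1\}$.

For a small constant $c\le1/48$, define
\[
a=c\min\{2^k/k^2,\ k\log w\},\qquad m_0=\delta^{-2}\sqrt{a2^d/8}.
\]
Here $L\le k\log n\le2^d$, so $m_0=\Omega(\Phi(n,d)/\gamma^2)$. Also $2m_0\gamma^2\le2^{n/2}$, because $ar^2\le 2^k$.

Let $\phi=2^nP_f$, let primes denote an independent copy, and put $W=\langle\phi-1,\phi'-1\rangle$. Expanding the square, as in Ingster's method, gives
\[
\dchi(\E P_f^{\otimes m},U^{\otimes m})=\E(1+W)^m-1\le\E e^{mW}-1 .
\]
We will show that $\E e^{m_0W}\le6$. Jensen's inequality and \eqref{eq:dist} then show, as before, that $m_0/10$ is insufficient.

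\textit{Averaging over the tables.} Fix both regions and all the transversals, and write $\E_g$ for the expectation over the tables. Let $R$ be the union of $\{1\}$, $V$, $V'$ and all the transversals. Then $|R|\le1+2k^2\le n/2$. Splitting according to the values $z$ of the coordinates outside $R$, write
\[
W=\frac1N\sum_zW_z,\qquad W_z=\E_{x_R}\big[(\phi(x_R,z)-1)(\phi'(x_R,z)-1)\big],\qquad N=2^{n-|R|}\ge2^{n/2}.
\]
Every $\Pi_v$ and $\Pi'_{v'}$ contains $[n]\setminus R$. Different $z$ therefore use disjoint table entries, and the $W_z$ are independent. They have mean zero, since $\E_g\phi(x)=1$. For each $z$ we have $\E_{x_R}(\phi-1)^2=(1+\delta^2)^r-1\le2\gamma^2$, so $|W_z|\le2\gamma^2$ by Cauchy--Schwarz. Thus $|m_0W_z/N|\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\begin{equation}\label{eq:var}
\E_ge^{m_0W}\le\exp(m_0^2\,\E_gW^2).
\end{equation}
For two points $x,y$, let
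\[
K(x,y)=\E_g[(\phi(x)-1)(\phi(y)-1)]=\prod_{v\in V}\big(1+\delta^2x_1y_1x_vy_v\one[x_{\Pi_v}=y_{\Pi_v}]\big)-1 .
\]
Since $r\delta^2\le1$, we have $|K(x,y)|\le2\delta^2\sum_v\one[x_{\Pi_v}=y_{\Pi_v}]$. Moreover, $\E_gW^2=\E_{x,y}[K(x,y)K'(x,y)]$ for independent uniform $x,y$. Hence
\begin{equation}\label{eq:sum}
m_0^2\,\E_gW^2\le4m_0^2\delta^4\sum_{v\in V,\,v'\in V'}2^{-|\Pi_v\cup\Pi'_{v'}|}=a\sum_{v\in V,\,v'\in V'}2^{-|\Pi'_{v'}\setminus\Pi_v|}.
\end{equation}

\textit{Averaging over the graph.} If the regions differ, then $|\Pi'_{v'}\setminus\Pi_v|=k$ for all $v,v'$. So \eqref{eq:sum} is at most $ar^22^{-k}\le1$.

With probability $1/w$ the regions coincide. Then $|\Pi'_{v'}\setminus\Pi_v|$ equals $\ell$ for $v'\ne v$, and equals $h_v:=\ell-|\Sigma_v\cap\Sigma'_v|$ for $v'=v$. The $h_v$ are independent. If $\ell\ge1$, then $k\le3\ell$ and so $a\le\frac1{16}\ell\log w$. Lemma~\ref{lem:overlap}(a) then gives $\E\exp(a2^{-h_v})\le2\exp(a2^{-\ell/4})$. This inequality is trivial if $\ell=0$. By \eqref{eq:var} and \eqref{eq:sum},
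\[
\E e^{m_0W}\le e+\frac1w\exp(ar^22^{-\ell})\big(2\exp(a2^{-\ell/4})\big)^r\le e+\frac{2^k}w\,w^{2ck^32^{-\ell/4}} .
\]
As $\ell\ge(k-1)/2$, the quantity $k^32^{-\ell/4}$ is bounded. Choose $c$ so that $2ck^32^{-\ell/4}\le1/2$ for all $k$. The last term is then at most $n^{1/10}w^{-1/2}\le1$, and $\E e^{m_0W}\le e+1\le6$.
\end{proof}

\subsection{Distance from Product Distributions (Lemma~\ref{lem:far})}
As in \cite{BCY22}, we compare the laws of the children under two settings of their parents. The set $A$ lets us do this for every choice of $f$.

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Write a product distribution as $Q=Q_1\otimes Q_2$, with $Q_2$ on the children. Let $y$ denote the other coordinates; their law $U_1$ under $P_f$ is uniform. Let $P_y$ be the conditional law of the children. Then
\[
\E_y\dtv(P_y,Q_2)=\dtv(P_f,U_1\otimes Q_2)\le\dtv(P_f,Q)+\dtv(Q_1,U_1)\le2\dtv(P_f,Q).
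\]
Let $\bar y$ be $y$ with the coordinates in $A$ negated. It is also uniform, so $\E_y\dtv(P_y,P_{\bar y})\le4\dtv(P_f,Q)$.

The biases of $P_y$ and $P_{\bar y}$ are opposite. Thus, for uniform $z\in\{\pm1\}^r$,
\[
\dtv(P_y,P_{\bar y})=\frac12\E\Big|\prod_i(1+\delta z_i)-\prod_i(1-\delta z_i)\Big|=\E\Big|\sum_{|J|\text{ odd}}\delta^{|J|}\prod_{i\in J}z_i\Big| .
\]
The sum $\sum_iz_i$ has second moment $r$ and fourth moment at most $3r^2$. By H\"older's inequality, $\E|\delta\sum_iz_i|\ge\gamma/\sqrt3$. The sum of the terms with $|J|\ge3$ has second moment at most $\sinh(\gamma^2)-\gamma^2\le\gamma^6/5$. So $\dtv(P_y,P_{\bar y})\ge\gamma/\sqrt3-\gamma^3/\sqrt5\ge\gamma/2$, and $\dtv(P_f,Q)\ge\gamma/8$.
\end{proof}

We can now record the consequence for identity testing.

\begin{corollary}\label{cor:id}
Let $2\le d<n$ and $0<\eps\le1/40$. Suppose that a known $Q$ and an unknown $P$ are Markov with respect to a common unknown DAG of in-degree at most $d$. In the worst case over $Q$, testing $P=Q$ against $\dtv(P,Q)\ge\eps$ has sample complexity $\Theta(\Phi(n,d)/\eps^2)$.
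\end{corollary}
\begin{proof}
For the lower bound, take $Q=U$ in Theorem~\ref{thm:lb}. For the upper bound, run Algorithm~\ref{alg:scan} with the given $Q$, distance $\eps/\sqrt2$, and degree $d$ or $n-1$, skipping its first step. Completeness holds because $P_T=Q_T$ for all $T$. The soundness argument needs only the distance between $P$ and $Q$ and their common factorization.
\end{proof}

\section{Useful results on exponential moments}
This section proves the three estimates used above. The first concerns one Poisson count, and the other two concern random tables and random parent sets.

\begin{lemma}\label{lem:cell}
Let $0<t\le1/144$ and $\lambda,\mu\ge0$, and let $N\sim\Poi(\lambda)$. The function $\Lambda_\mu$ of \eqref{eq:Lambda} is positive and satisfies \eqref{eq:cell}.
\end{lemma}
\begin{proof}
Put $\nu=\mu+144t$, $\Delta=\lambda-\mu$ and $\eta=(\sqrt\lambda-\sqrt\mu)^2$. Let $G=(\sqrt N-\sqrt\mu)^2$ and $G_0=(\sqrt N-\sqrt\lambda)^2$, so that
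\[
\eta/2-G_0\le G\le2G_0+2\eta .
\]
Write $\Lambda=\Lambda_\mu(N)=W+\cosh(tG)$. By Fact~\ref{fact:poi}(a), $W\ge-2t$ and $y:=\E W=t\Delta^2/\nu$. In particular, $\Lambda\ge1+W\ge1/2$.

\textit{The first bound.} By Fact~\ref{fact:poi}(b), $\E\cosh(4tG_0)\le1+2\sum_{j\ge1}(4t)^{2j}\le1+33t^2$. Convexity gives
\[
\E\cosh(tG)\le\tfrac12\E\cosh(4tG_0)+\tfrac12\cosh(4t\eta)\le17t^2+e^{4t\eta}.
\]
With $\xi=\Delta^2/\mu$ we have $\eta\le\xi$ and $y\le t\xi$. So $\E\Lambda\le t\xi+17t^2+e^{4t\xi}\le\exp(17t^2+5t\xi)$.

\textit{The second bound, when $t\eta\ge8$.} We have $\Lambda\ge\frac12\cosh(tG)\ge\frac14e^{tG}$. By Fact~\ref{fact:poi}(b), $\E e^{tG_0}\le1+2t/(1-t)$. Hence
\[
\E[1/\Lambda]\le4e^{-t\eta/2}\,\E e^{tG_0}\le5e^{-t\eta/2}\le e^{-t\eta/4}.
\]

\textit{The second bound, when $t\eta<8$.} Use Fact~\ref{fact:poi}(a) with $\lambda\le\nu+|\Delta|$. Since both $t$ and $t/\nu$ are at most $1/144$, and $\sqrt y\le(1+y)/2$,
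\[
\Var W=\frac{t^2}{\nu^2}(2\lambda^2+4\lambda\Delta^2)\le4t^2+4y\Big(\frac t\nu+t+\sqrt{\frac{yt}\nu}\Big)\le4t^2+\frac{y(1+y)}4 .
\]
Now take expectations in the identity
\[
\frac1{1+W}=\frac1{1+y}-\frac{W-y}{(1+y)^2}+\frac{(W-y)^2}{(1+y)^2(1+W)} .
\]
As $\Lambda\ge1+W\ge1/2$, this gives
\[
\E[1/\Lambda]\le\frac1{1+y}+\frac{2\Var W}{(1+y)^2}\le1+8t^2-\frac y{2(1+y)} .
\]
If $\lambda+\mu\ge144t$, then $\nu\le2(\lambda+\mu)$. Together with $\Delta^2\ge\eta(\lambda+\mu)$, this gives $y\ge t\eta/2$. Since $t\eta<8$, it follows that $\frac y{2(1+y)}\ge t\eta/20$. If instead $\lambda+\mu<144t$, then $\eta<144t$ and $t\eta/20\le8t^2$. In both cases $\E[1/\Lambda]\le1+16t^2-t\eta/20\le\exp(16t^2-t\eta/20)$.
\end{proof}

\begin{lemma}\label{lem:tables}
Let $\Pi,\Pi'$ be sets of size $j$ with $|\Pi\setminus\Pi'|=h$. Let $g,g'$ be independent, uniformly random $\pm1$-valued functions of $x_\Pi$ and $x_{\Pi'}$, respectively. If $0\le a\le2^{j-1}$ and $t=\sqrt{a2^j}$, then $\E e^{t\langle g,g'\rangle}\le\exp(a2^{-h})$.
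\end{lemma}
\begin{proof}
For $z\in\{\pm1\}^{\Pi\cap\Pi'}$, let $\bar g(z)$ be the average of $g$ over the $2^h$ extensions of $z$ to $\Pi$, and define $\bar g'(z)$ likewise. All these averages are independent, and $\langle g,g'\rangle=2^{h-j}\sum_z\bar g(z)\bar g'(z)$. Each average satisfies $\E e^{s\bar g(z)}\le\exp(s^22^{-h}/2)$ for all real $s$.

Take $s=t2^{h-j}$, so that $s^24^{-h}=a2^{-j}\le1/2$. Let $\zeta$ be an independent standard Gaussian. Then
\begin{align*}
\E e^{s\bar g(z)\bar g'(z)}&\le\E\exp\big(s^22^{-h}\bar g'(z)^2/2\big)=\E\exp\big(s2^{-h/2}\zeta\,\bar g'(z)\big)\\
&\le\E\exp\big(s^24^{-h}\zeta^2/2\big)=(1-a2^{-j})^{-1/2}\le\exp(a2^{-j}).
\end{align*}
Multiply over the $2^{j-h}$ values of $z$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\ell\ge1$ and $w\ge2$ be integers. Let $J\sim\Bin(\ell,1/w)$, $h=\ell-J$ and $0\le a\le\frac1{16}\ell\log w$.
\begin{enumerate}
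\item[(a)] $\E\exp(a2^{-h})\le1+\exp(a2^{-\ell/4})$.
\item[(b)] If also $a\le2^\ell$, then $\E\exp(a2^{-h})\le6$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $1+(\sqrt w-1)/w\le w^{5/16}$. For $w=2$ this is a direct check, and for $w\ge3$ the left side is at most $5/4<3^{5/16}$. Hence
\[
\Pr[J>3\ell/4]\le w^{-3\ell/8}\,\E w^{J/2}\le w^{-\ell/16}\le e^{-a}.
\]
So the event $J>3\ell/4$ contributes at most $1$ to the expectation. Outside it $h\ge\ell/4$, which proves (a).

For (b), the event $J=0$ contributes at most $\exp(a2^{-\ell})\le e$. Put $\beta=\ell2^{-\ell/4}/16\le1$. On the event $1\le J\le3\ell/4$ we have $\exp(a2^{-h})\le w^\beta$. This event has probability at most $\min\{1,\ell/w\}\le(\ell/w)^\beta$, so it contributes at most $\ell^\beta$. Since $2^{-\ell/4}\ell\log\ell\le7$ for all $\ell\ge1$, we have $\ell^\beta\le e^{7/16}\le2$. The total is at most $1+e+2<6$.
\end{proof}

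\begin{thebibliography}{DGPP18}
\small
\bibitem[ABCY23]{ABCY23} V.~Arora, A.~Bhattacharyya, C.~L. Canonne and J.~Q. Yang. Near-optimal degree testing for Bayes nets. arXiv:2304.06733, 2023.
\bibitem[ADK15]{ADK15} J.~Acharya, C.~Daskalakis and G.~Kamath. Optimal testing for properties of distributions. \emph{NeurIPS}, 2015.
\bibitem[BCY22]{BCY22} A.~Bhattacharyya, C.~L. Canonne and J.~Q. Yang. Independence testing for bounded degree Bayesian networks. \emph{NeurIPS}, 2022. arXiv:2204.08690.
\bibitem[BFF+01]{BFF01} T.~Batu, E.~Fischer, L.~Fortnow, R.~Kumar, R.~Rubinfeld and P.~White. Testing random variables for independence and identity. \emph{FOCS}, 2001.
\bibitem[CDKS20]{CDKS20} C.~L. Canonne, I.~Diakonikolas, D.~M. Kane and A.~Stewart. Testing Bayesian networks. \emph{IEEE Trans. Inf. Theory} 66(5):3132--3170, 2020.
\bibitem[CDVV14]{CDVV14} S.-O. Chan, I.~Diakonikolas, G.~Valiant and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. \emph{SODA}, 2014.
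\bibitem[CPSY26]{CPSY26} C.~L. Canonne, Y.~Pote, J.~Scarlett and J.~Q. Yang. Entropy equivalence testing. arXiv:2605.23225, 2026.
\bibitem[CY24]{CY24} C.~L. Canonne and J.~Q. Yang. Entropy testing and its application to testing Bayesian networks. \emph{NeurIPS}, 2024.
\bibitem[DDK19]{DDK19} C.~Daskalakis, N.~Dikkala and G.~Kamath. Testing Ising models. \emph{IEEE Trans. Inf. Theory}, 2019. arXiv:1612.03147.
\bibitem[DGPP18]{DGPP18} I.~Diakonikolas, T.~Gouleakis, J.~Peebles and E.~Price. Sample-optimal identity testing with high probability. \emph{ICALP}, 2018. arXiv:1708.02728.
\bibitem[DK16]{DK16} I.~Diakonikolas and D.~M. Kane. A new approach for testing properties of discrete distributions. \emph{FOCS}, 2016.
\bibitem[DKW18]{DKW18} C.~Daskalakis, G.~Kamath and J.~Wright. Which distribution distances are sublinearly testable? \emph{SODA}, 2018.
\bibitem[DP17]{DP17} C.~Daskalakis and Q.~Pan. Square Hellinger subadditivity for Bayesian networks and its applications to identity testing. \emph{COLT}, 2017. arXiv:1612.03164.
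\bibitem[ES88]{ES88} R.~G. Edwards and A.~D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38, 1988.
\bibitem[FK72]{FK72} C.~M. Fortuin and P.~W. Kasteleyn. On the random-cluster model I. \emph{Physica} 57, 1972.
\bibitem[Gin70]{Gin70} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} 16, 1970.
\bibitem[GLP18]{GLP18} R.~Gheissari, E.~Lubetzky and Y.~Peres. Concentration inequalities for polynomials of contracting Ising models. \emph{Electron. Commun. Probab.} 23, 2018.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inf. Theory} 54, 2008.
\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app}

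\subsection{Proof of Fact~\ref{fact:poi}}
(a) With $\Delta=\lambda-\mu$,
\[
(N-\mu)^2-N=\big((N-\lambda)^2-N\big)+2\Delta(N-\lambda)+\Delta^2 .
\]
The central moments of $N$ of orders $2,3,4$ are $\lambda$, $\lambda$ and $\lambda+3\lambda^2$. So the first two terms have mean zero and are uncorrelated, with variances $2\lambda^2$ and $4\Delta^2\lambda$. For the last assertion, $(N-\mu)^2-N+2\mu=(N-1-\mu)^2+N-1$. This is nonnegative both for $N\ge1$ and for $N=0$.

(b) The case $\lambda=0$ is trivial. Otherwise the Chernoff bound gives $\Pr[N\ge x]\le e^{-I(x)}$ for $x\ge\lambda$ and $\Pr[N\le x]\le e^{-I(x)}$ for $0\le x\le\lambda$, where $I(x)=x\log(x/\lambda)-x+\lambda$. From $\log\sqrt{x/\lambda}\ge1-\sqrt{\lambda/x}$ we get $I(x)\ge(\sqrt x-\sqrt\lambda)^2$. This gives the tail bound, and integrating it gives the moment bound.\qed

\subsection{Proof of Lemma~\ref{lem:learn}}
For a coordinate $i$ and $b\in\{0,1\}$, let $N_b$ be the number of samples with $x_i=b$. It is Poisson with mean $\lambda_b=mP_i(b)$. Define
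\[
\mu_b=(\sqrt{N_b}+\sqrt\tau)^2,\qquad M=\mu_0+\mu_1,\qquad Q_i(b)=\mu_b/M,
\]
and let $Q=Q_1\otimes\dots\otimes Q_n$. By Fact~\ref{fact:poi}(b), with probability at least $1-4ne^{-\tau}=19/20$, all $2n$ counts satisfy $|\sqrt{N_b}-\sqrt{\lambda_b}|\le\sqrt\tau$. On this event $\sqrt{\lambda_b}\le\sqrt{\mu_b}\le\sqrt{\lambda_b}+2\sqrt\tau$. Consequently $(\lambda_b-\mu_b)^2/\mu_b\le16\tau$ and $M\le2m+16\tau\le3m$.

For every real $s$, we have $\sum_b(P_i(b)-sQ_i(b))^2/Q_i(b)=\dchi(P_i,Q_i)+(1-s)^2$. Taking $s=M/m$ gives
\[
\dchi(P_i,Q_i)\le\frac M{m^2}\sum_b\frac{(\lambda_b-\mu_b)^2}{\mu_b}\le\frac{96\tau}m,
\]
as required.\qed

\end{document}
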